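# Exact scaling laws and universal fluctuations of transient chaos in noisy multistable systems subjected to chirped excitations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The onset time and lifetime of transient chaos are determined for damped multistable oscillators driven by a chirp of order $n$ and small sweep rate $\alpha$. The results hold for every initial condition and for arbitrary damping, driving amplitude, Lipschitz waveform, and nonzero noise strength. When the sweep crosses a chaotic window, both times scale as $\alpha^{-1/n}$, with exact prefactors fixed by the zeros of the frozen Lyapunov exponent. If these zeros are simple, the two ends of the chaotic episode fluctuate independently on the scale $\alpha^{-2/(3n)}$ and follow Chernoff's distribution. A chaotic window is proved to exist for a sinusoidally driven rf-SQUID potential.

*Introduction.*—Sweeping the frequency of a drive is a standard way of moving a nonlinear oscillator out of a potential well, with uses ranging from plasma control to molecular dissociation [1]. In a damped system with several wells, the sweep often produces an episode of chaos with a beginning and an end. Chacón [2] proposed that, for a chirp of order $n$ and sweep rate $\alpha$, the onset time and the lifetime of this episode both scale as $\alpha^{-1/n}$. His argument evaluates Melnikov thresholds at a frozen frequency, and so presumes weak damping and driving. It is supported by simulations, which also suggest that the laws tolerate noise and changes of waveform.

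Later numerical studies of drifting parameters have fitted the end of chaos by normal [3] and gamma [4] distributions, and have characterized time-dependent chaos by instantaneous Lyapunov exponents [5]. On the rigorous side, Melnikov theory yields special chaotic orbits for aperiodic drives [6], and noisy slow passage is well understood at local bifurcations [7]. Gaussian limit theorems are known for slowly varying chaotic maps and for inhomogeneous products of random matrices [8]. To my knowledge, none of this work proves where a chirp-induced chaotic episode begins and ends along a typical trajectory, or how its ends vary from run to run.

Are the inverse-power laws exact beyond perturbation theory, and are their fluctuations universal? This Letter answers both questions affirmatively for any nonzero noise strength. The answers are Eqs. (13)–(17).

*Theory.*—Consider the family

$$\ddot x+U'(x)=-\delta\dot x+F(t)+\sigma\dot W,\qquad F(t)=\gamma\,p[\theta(t)],\qquad \theta(t)=\theta_0+\omega t+\alpha t^{n+1}. \tag{1}$$

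Here $\delta,\gamma,\sigma,\omega>0$ are arbitrary and fixed, $W$ is a Wiener process, and $p$ is a Lipschitz $2\pi$-periodic waveform with $|p|\le1$. The potential is smooth and has at least two wells. It satisfies $U\ge cx^2-C$ and $xU'\ge cU-C$, and $U''$ grows at most polynomially. Every multiwell polynomial that is bounded below qualifies.

The letters $c,C$ denote positive constants that may change from line to line. They do not depend on $\alpha$ or on time, and they are uniform for bounded sets of initial states. The symbol $O_P$ means boundedness in probability.

With $\epsilon=\alpha^{1/n}$, the instantaneous frequency is $\dot\theta=\nu(\epsilon t)$, where $\nu(s)=\omega+(n+1)s^n$. The sweep stops at a fixed frequency $\nu(S)$, that is, at time $S/\epsilon$. An infinitesimal error $\xi$ obeys

$$\ddot\xi+\delta\dot\xi+U''(x)\xi=0. \tag{2}$$

Write $v=\dot x$ and $(\xi,\dot\xi)=e^{\ell}(\cos\psi,\sin\psi)$, with $\ell(0)=0$ and $\psi$ taken modulo $\pi$. Then $Z=(x,v,\psi)$ is a Markov process, with

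$$\dot\psi=-\sin^2\psi-\delta\sin\psi\cos\psi-U''(x)\cos^2\psi,$$

$$\dot\ell=q(Z)\equiv[1-U''(x)]\sin\psi\cos\psi-\delta\sin^2\psi .$$

The chaotic episode is defined as the time interval over which errors are amplified most. Its onset $t_i$ and end $t_f$ maximize $\ell(t')-\ell(t)$ over $0\le t\le t'\le S/\epsilon$. Its lifetime is $\tau=t_f-t_i$, and its total gain is $\Gamma=\ell(t_f)-\ell(t_i)$. The definition uses a single trajectory and has no adjustable threshold. The laws for these quantities are derived in five steps.

(i) *Loss of memory.* In this step $F$ is any measurable force with $|F|\le\gamma$, and all constants are uniform in $F$. Let $P_{t,u}$ be the transition operator of $Z$ and $\mathcal L$ its generator. The function $V=v^2/4+(v+\delta x)^2/4+U+C\ge1$, taken from Ref. [9], satisfies

$$\mathcal LV=-\tfrac\delta2(v^2+xU')+F\,(v+\tfrac\delta2x)+\tfrac{\sigma^2}{2}\le-cV+C$$

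and $(\partial_vV)^2\le CV$. Itô's formula therefore gives, for every $k\ge1$,

$$P_{t,u}V^k\le e^{-c(u-t)}V^k+C. \tag{3}$$

On any time interval, shifted to $[0,T]$, the solution is a function $\Phi_T(z,G)$ of its initial state $z$ and of the impulse $G(t)=\sigma W(t)+\int_0^tF$. The equations are ordinary in the variables $(x,v-G,\psi)$. Thus $\Phi_T$ and $\ell$ depend smoothly on $(z,G)$, in the supremum norm, wherever the solution exists. By the Cameron–Martin formula and the Cauchy–Schwarz inequality, a set of impulses with probability $\mathsf p$ for $F=0$ has probability at least $\mathsf p^2e^{-\gamma^2T/\sigma^2}$ for any $F$. Hence, for each continuous control $g$ with $g(0)=0$ and each $\eta>0$,

$$\inf_F\,\mathbb P(\|G-g\|_\infty<\eta)>0. \tag{4}$$

Since $U''$ takes both signs, there is a point $x_*$ with $U''(x_*)<0$ and $U'''(x_*)\ne0$. Let $w_-<0<w_+$ solve $w^2+\delta w+U''(x_*)=0$, and put $\psi_\pm=\arctan w_\pm$. Under the control $g_*(t)=U'(x_*)t$, the states $z_\pm=(x_*,0,\psi_\pm)$ are equilibria, and every $(x_*,0,\psi)$ with $\psi\neq\psi_-$ converges to $z_+$.

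In the linearization at $z_\pm$, the control acts on $v$, $v$ acts on $x$, and $x$ acts on $\psi$ with coefficient $-U'''(x_*)\cos^2\psi_\pm\ne0$. Kalman's rank condition therefore holds. So there are three smooth controls $\mathbf e=(e_1,e_2,e_3)$ for which $\mathbf y\mapsto\Phi_1(z_+,g_*+\mathbf y\cdot\mathbf e)$ has an invertible derivative at $\mathbf y=0$, and likewise at $z_-$.

The inverse function theorem with parameters now supplies a ball $\mathcal B\subset\mathbb R^3$, open neighborhoods $N,N'$ of $z_+$, and a ball $\mathcal G$ around $g_*$ with the following property. For $z\in N$ and $g\in\mathcal G$, the map $\mathbf y\mapsto\Phi_1(z,g+\mathbf y\cdot\mathbf e)$ sends $\mathcal B$ diffeomorphically onto a set containing $N'$, with bounded Jacobian.

Every state can be steered into $N$. Any smooth path $x(t)$ is realized by some control, so one first moves to $(x,v)=(x_*,0)$. If the resulting state is $z_-$, local controllability allows one to change $\psi$ slightly. One then waits. The same control works for nearby initial states, and from $N$ one can reach $z_+$ exactly and stay there. By compactness, for each $R$ there is a single time $T\ge1$ in which every state of $\{V^k\le R\}$ can be steered to $z_+$. Compactness and Eq. (4) then give $P_{t,t+T}(z,N)\ge c$ on that set.

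Next let $z\in N$, $E\subset N'$, and $\mathbf y\in\mathcal B$. Integration by parts shows that the Cameron–Martin density for the shift $G\to G+\mathbf y\cdot\mathbf e$ is bounded below on $\mathcal G$. Therefore

$$P_{t,t+1}(z,E)\ge c\,\mathbb P\big(G\in\mathcal G,\ \Phi_1(z,G+\mathbf y\cdot\mathbf e)\in E\big).$$

Integrating over $\mathbf y\in\mathcal B$ and using Eq. (4) gives $P_{t,t+1}(z,E)\ge c\,\mathrm{vol}(E)$. Thus $P_{t,t+T+1}(z,\cdot)$ dominates one fixed nonzero measure for all $z\in\{V^k\le R\}$.

Harris' theorem, in the form of Ref. [10, Theorem 1.3], states the following. Suppose that a kernel satisfies $PV^k\le\kappa_0V^k+C$ with $\kappa_0<1$, and dominates a fixed nonzero measure on $\{V^k\le R\}$ for some $R>2C/(1-\kappa_0)$. Then it strictly contracts a total variation distance with weight $1+cV^k$. The weight and the contraction factor depend only on these data, so the theorem can be applied to successive time blocks.

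For $F$ defined on the whole line, it follows that $\mu_u=\lim_{t\to-\infty}P_{t,u}(z,\cdot)$ exists and is independent of $z$. Its moments are bounded, and

$$|P_{t,u}f-\mu_u(f)|\le Ce^{-c(u-t)}V^k\qquad\text{whenever }|f|\le V^k. \tag{5}$$

(ii) *Adiabatic following.* Take two forces $F,\tilde F$. On a time interval of length at most one, the relative density of the laws of their impulses differs from $1$ by at most $C\sup|F-\tilde F|$ in $L^2$. By Cauchy–Schwarz and Eq. (3), the two transition operators applied to $f$ then differ by at most $CV^k\sup|F-\tilde F|$.

Replace $F$ by $\tilde F$ one unit interval at a time. The remaining evolution brings $f$ exponentially close to a constant, by Eq. (5), and both operators preserve constants. Summing over the intervals gives

$$|P_{t,u}f-\tilde P_{t,u}f|\le CV^k\sup_{t\le r\le u}e^{-c(u-r)}|F(r)-\tilde F(r)|. \tag{6}$$

Letting $t\to-\infty$ gives the corresponding bound for $\mu_u(f)$. Since $|q|\le CV^k$ for some $k$, one may define the mean stretching rate and its variance rate by

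$$m(t)=\mu_t(q),\qquad D(t)=2\int_t^\infty\mu_t\big[q\,(P_{t,u}q-m(u))\big]\,du. \tag{7}$$

Suppose that $|F-\tilde F|(t+r)\le\eta(1+r^2)$ for all $r$. By Eq. (6), the two values of $m(t)$ differ by $O(\eta)$. At lag $r$, the two integrands in Eq. (7) differ by at most $C\min\{e^{-cr},\eta(1+r^2)\}$. Hence the two values of $D(t)$ differ by $O(\eta^{1/2})$.

For the frozen drive $\gamma p(\varphi+\nu t)$, $\nu\ge0$, denote the values at $t=0$ by $m(\nu,\varphi)$ and $D(\nu,\varphi)$. Denote their averages over $\varphi$ by $\lambda(\nu)$ and $\Sigma^2(\nu)$. The preceding estimate shows that $m$ and $\lambda$ are Lipschitz, while $D$ and $\Sigma^2$ are Hölder continuous with exponent $1/2$.

Extend the chirp to all times by holding its frequency constant outside the sweep. Then

$$|\theta(t+r)-\theta(t)-\nu(\epsilon t)r|\le C\epsilon r^2,$$

so the estimate applies with $\eta=C\epsilon$ to the chirp and the frozen drive that matches it at time $t$. One turn of $\theta$ lasts at most $2\pi/\omega$, during which the frequency changes by $O(\epsilon)$. Summing over turns gives, for any interval $I\subset[0,S/\epsilon]$,

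$$\int_Im\,dt=\int_I\lambda(\nu(\epsilon t))\,dt+O(1),\qquad \int_ID\,dt=\int_I\Sigma^2(\nu(\epsilon t))\,dt+O(1+|I|^{1/2}). \tag{8}$$

(iii) *Martingale part.* Following Gordin's method [11], put $h_t=\int_t^\infty[P_{t,u}q-m(u)]\,du$. Equation (5) gives $|h_t|\le CV^k$, and the Markov property shows that

$$M_t=\ell(t)-\int_0^tm+h_t(Z_t)-h_0(Z_0)$$

is a martingale. With $\Lambda(s)=\int_0^s\lambda(\nu(s'))\,ds'$, Eq. (8) yields

$$\ell(t)=\epsilon^{-1}\Lambda(\epsilon t)+M_{\lfloor t\rfloor}+\rho(t). \tag{9}$$

By Eq. (3), the increments $\Delta M_j=M_{j+1}-M_j$ and the suprema of $|\rho|$ over unit intervals have uniformly bounded moments of every order. Fourth moments give $\sup|\rho|=O_P(\epsilon^{-1/4})$ over the whole sweep.

The conditional variance $\mathbb E(\Delta M_j^2|\mathcal F_j)$ is a function of $Z_j$ bounded by $CV^{2k}$. By Eq. (5), these variables have exponentially decaying covariances. Their sum over an interval $I$, $|I|\ge1$, is therefore within $O_P(|I|^{1/2})$ of its mean, which is the second moment of the increment of $M$ over $I$.

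That increment differs from $\int_I(q-m)\,dt$ by $O(1)$ in $L^2$. Expanding the square and using Eq. (5) gives $\mathbb E[\int_I(q-m)\,dt]^2=\int_ID\,dt+O(1)$. Hence

$$\sum_{j\in I}\mathbb E(\Delta M_j^2|\mathcal F_j)=\int_I\Sigma^2(\nu(\epsilon t))\,dt+O_P(|I|^{1/2}). \tag{10}$$

For a frozen drive, the same decomposition holds for all times. It shows that $\ell(t)/t\to\lambda(\nu)$ almost surely and in mean, for every initial state and direction. Thus $\lambda(\nu)$ is the largest Lyapunov exponent at frequency $\nu$, and $\Sigma^2(\nu)=\lim_{t\to\infty}\mathrm{Var}\,\ell(t)/t$.

(iv) *The variance never vanishes.* Start the frozen system of period $T_0$ from $\mu_0$. The increments of $M$ over successive periods are stationary and orthogonal. If $\Sigma(\nu)=0$, they all vanish. Then there is an initial state $z$ for which, almost surely and for all $j$,

$$|\ell(jT_0)-\lambda jT_0|\le C[V^k(z)+V^k(Z_{jT_0})].$$

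The control that steers $z$ to $z_+$ and holds it there gives $\ell(t)=w_+t+O(1)$. By Eq. (4), the true trajectory follows this one closely up to any time $jT_0$ with positive probability. Hence $\lambda=w_+>0$. Holding the particle instead at a point where $U''>0$ gives $\ell(t)\le-ct+C$, and hence $\lambda<0$. This contradiction proves that $\Sigma(\nu)>0$ for every $\nu>0$.

(v) *Location of the episode.* Doob's inequality and Eq. (9) give

$$\mathbb E\sup_{u\le t}|\ell(u)-\epsilon^{-1}\Lambda(\epsilon u)|^2\le C(1+t). \tag{11}$$

Thus $\epsilon\ell(s/\epsilon)\to\Lambda(s)$ uniformly, in probability. *With no further hypothesis, $\alpha^{1/n}(t_i,t_f)$ therefore converges in probability to the set of pairs $s\le s'$ that maximize $\Lambda(s')-\Lambda(s)$.*

Now assume that this maximizer $(s_1,s_2)$ is unique, with $0<s_1<s_2<S$. This holds, for example, if $\lambda$ is positive on one frequency interval inside the sweep and negative on either side of it. The frequencies $\nu_j=\nu(s_j)$ are zeros of $\lambda$. Assume also that these zeros are simple, meaning that $\lambda'(\nu_j)$ exists and is nonzero. Put $\beta_j=|\lambda'(\nu_j)|\,\nu'(s_j)$.

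On small disjoint intervals $J_j$ around $s_j$ one has $|\Lambda(s)-\Lambda(s_j)|\ge c(s-s_j)^2$. With probability tending to one, $t_i$ minimizes $\ell$ on $J_1/\epsilon$ and $t_f$ maximizes it on $J_2/\epsilon$. Define

$$Y_j(u)=\epsilon^{1/3}\big[\ell(s_j/\epsilon+\epsilon^{-2/3}u)-\ell(s_j/\epsilon)\big].$$

In Eq. (9), the first term contributes $\beta_1u^2/2+o(1)$ to $Y_1$ and $-\beta_2u^2/2+o(1)$ to $Y_2$. The remainder contributes $O_P(\epsilon^{1/12})$.

For the martingale term, fix $L$. Give the increments weight $\epsilon^{1/3}$ in the two ranges $|u|\le L$, and weight $\epsilon^{1/2}$ between them. The fourth moments of this single array sum to $o(1)$. By Eq. (10), its cumulative conditional variances converge in probability to a continuous deterministic function. Under these two conditions, the martingale invariance principle [11] gives convergence of the partial sums to a Brownian motion run on that clock. Consequently,

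$$Y_1\Rightarrow\Sigma(\nu_1)B_1(u)+\tfrac12\beta_1u^2,\qquad Y_2\Rightarrow\Sigma(\nu_2)B_2(u)-\tfrac12\beta_2u^2, \tag{12}$$

uniformly on bounded ranges of $u$. Here $B_1,B_2$ are independent two-sided Brownian motions. They are also independent of the Gaussian limit of $\epsilon^{1/2}(M_{s_2/\epsilon}-M_{s_1/\epsilon})$.

The extrema cannot drift away to large $|u|$. On the event $\epsilon^{1/3}\sup|\rho|\le1$, an extremum with $2^l\le|u|\le2^{l+1}$ forces the rescaled martingale to oscillate by at least $c4^l-2$ on $|u|\le2^{l+1}$. For large $l$, Doob's inequality bounds the probability of this by $C8^{-l}$, which is summable.

Each limit in Eq. (12) has an almost surely unique extremum [12]. The locations of the extrema therefore converge in law, as in the cube-root theory of Kim and Pollard [12]. Brownian scaling turns the limiting locations into $[2\Sigma(\nu_j)/\beta_j]^{2/3}\chi_j$, where

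$$\chi_j\overset{d}{=}\operatorname*{argmax}_{u\in\mathbb R}\,[B(u)-u^2]$$

has Chernoff's distribution [13]. Also, $\Gamma=\ell(s_2/\epsilon)-\ell(s_1/\epsilon)+O_P(\epsilon^{-1/3})$. This proves the following result.

**Scaling laws.** *Let the maximizer $(s_1,s_2)$ be unique, with $0<s_1<s_2<S$, and let the zeros $\nu_1,\nu_2$ of $\lambda$ be simple. Then, for every initial state and initial phase, as $\alpha\to0$,*

$$t_i\simeq s_1\,\alpha^{-1/n}+a_1\chi_1\,\alpha^{-2/(3n)}, \tag{13}$$

$$\tau\simeq(s_2-s_1)\,\alpha^{-1/n}+(a_2\chi_2-a_1\chi_1)\,\alpha^{-2/(3n)}, \tag{14}$$

$$\Gamma\simeq[\Lambda(s_2)-\Lambda(s_1)]\,\alpha^{-1/n}+\Big[\int_{s_1}^{s_2}\Sigma^2(\nu(s))\,ds\Big]^{1/2}\mathcal N\,\alpha^{-1/(2n)}, \tag{15}$$

*where*

$$s_j=\Big(\frac{\nu_j-\omega}{n+1}\Big)^{1/n},\qquad a_j=\Big[\frac{2\Sigma(\nu_j)}{n(n+1)s_j^{\,n-1}|\lambda'(\nu_j)|}\Big]^{2/3}>0. \tag{16}$$

*The variables $\chi_1,\chi_2,\mathcal N$ are independent, and $\mathcal N$ is standard normal. The sign $\simeq$ means joint convergence in law after the leading terms are subtracted and the remainders are divided by the displayed powers of $\alpha$.*

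If the system is already chaotic at the start, so that $\lambda(\omega)>0$, suppose instead that the unique maximizer is $(0,s_2)$, with $s_2<S$ and $\nu_2$ simple. Then $\Lambda(s)\ge cs$ near zero. Equation (11) bounds by $C2^{-l}$ the probability that the minimum of $\ell$ in this range lies in $[2^l,2^{l+1}]$. Hence $t_i=O_P(1)$, and

$$\tau\simeq s_2\,\alpha^{-1/n}+a_2\chi_2\,\alpha^{-2/(3n)}. \tag{17}$$

The leading terms have the exponent proposed in Ref. [2], now without any assumption of weak damping or driving. Their prefactors differ in two ways. The zeros of $\lambda$ replace the Melnikov thresholds. A factor $(n+1)^{-1/n}$ also appears, because the instantaneous frequency is $\dot\theta$ rather than $(\theta-\theta_0)/t$.

The second terms have no counterpart in Ref. [2]. Their exponent reflects a balance near each threshold between a drift $\epsilon\,\Delta t^2$ and a diffusive spread $\Delta t^{1/2}$. Chernoff's distribution is symmetric and non-Gaussian, with tails $\exp[-(2/3+o(1))|u|^3]$ [13]. Its shape is the same for all potentials, waveforms, and chirp orders.

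*Robustness vs noise strength and waveform.*—The proof used only the Lipschitz continuity of $p$. It therefore covers every elliptic waveform of Ref. [2] short of the square wave itself. Changing the norm in which errors are measured adds a bounded term to $\rho$ and leaves the laws unchanged.

The noise may be arbitrarily weak, but it cannot be omitted. Take $\sigma=0$, $U=-x^2/2+x^4/4$, and $\gamma<2/(3\sqrt3)$. Choose $0<x_0<1/\sqrt3$ with $x_0-x_0^3>\gamma$. A particle at rest at $\pm x_0$ is accelerated outward. Among solutions starting at rest in $[-x_0,x_0]$, those leaving to the left and those leaving to the right thus form disjoint, nonempty, relatively open sets. By connectedness, some solution never leaves. Along it $U''\le3x_0^2-1<0$, so an error with $\xi,\dot\xi>0$ grows exponentially throughout the sweep. Without noise, then, no law that confines the stretching to a window can hold for all initial states.

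Noise also explains why the episode is defined by stretching rather than by barrier crossings. By Eqs. (3) and (4), each well is occupied with probability at least $c$ at every time $t\ge1$. By Eq. (5), the occupation has exponentially decaying correlations. Chebyshev's inequality then shows that the first visit to another well occurs at a time $O_P(1)$. At fixed $\sigma>0$, a power law for the first crossing can hold only over a finite range of sweep rates.

It remains to show that chaotic windows exist. Take the rf-SQUID potential $U=x^2/2-b\cos x$ with $p=\sin$, and fix any $\delta,\sigma>0$. *For suitable large $b$ and $\gamma$, one has $\lambda(\pi)>0$, while $\lambda(\nu)<0$ for all sufficiently small and all sufficiently large $\nu$.*

To prove the negative signs, let $Q=(\dot\xi+\delta\xi/2)^2+(b-\delta^2/4)\xi^2$. Equation (2) gives $\dot Q=-\delta Q-(U''-b)\,\xi\,(2\dot\xi+\delta\xi)$, so

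$$\frac{d}{dt}\ln\sqrt Q\le-\frac\delta2+\frac{1+b(1-\cos x)}{2\sqrt{b-\delta^2/4}}.$$

Under a constant force $f$, the stationary density of $x$ is proportional to

$$\exp\{-2\delta[(x-f)^2/2+b(1-\cos x)]/\sigma^2\}.$$

Summed over translates by $2\pi$, the Gaussian factor is bounded above and below by positive constants independent of $f$. The mean of $b(1-\cos x)$ is therefore bounded uniformly in $b\ge1$ and $f$. For large $b$, all static exponents $m(0,\varphi)$ are consequently at most $-\delta/4$. Continuity gives $\lambda(\nu)<0$ for small $\nu$.

As $\nu\to\infty$, the impulse $\int_0^tF$ tends uniformly to zero, so the motion over any fixed time tends to the unforced motion. Since Eq. (5) is uniform in $\nu$, it follows that $\lambda(\nu)\to m(0,0)<0$.

The positive sign uses two known ideas: a strongly shaken periodic potential acts as a sequence of kicks [14], and noise keeps strong kicks from canceling [15]. Set

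$$\nu=\pi,\qquad \gamma=A\,|1-\pi^2+i\pi\delta|,\qquad b=K\sqrt{\pi A/2},\qquad A\in\pi/4+2\pi\mathbb N .$$

For now $K\ge1$ is fixed and $A\to\infty$. Constants $C$ may depend on $K$ but not on $A$. Choose the phase of the drive so that the periodic response of the linear part is $X=A\cos\pi t$, and write $x=X+y$. Then

$$\ddot y+\delta\dot y+y=-b\sin x+\sigma\dot W,\qquad \ddot\xi+\delta\dot\xi+\xi=-b\,\xi\cos x .$$

Start with $y=\dot y=0$ at $t=-1/2$. Split $y=y_0+y_1$ into the responses to the noise and to $-b\sin x$. Linear stability gives $|\dot y_1|+|\ddot y_1|\le C\sqrt A$. On the period $I_j=[2j-\frac12,2j+\frac32]$, define

$$\Xi(t)=b\int_{2j-1/2}^te^{ix}\,dt',\qquad \mathcal V_j=1+\sup_{I_j}|\dot y_0|.$$

The moments of $\mathcal V_j$ are bounded uniformly in $j$ and $A$.

Let $d$ be the distance from $t$ to the integers. Where $d\ge LA^{-1/2}$, with $L$ large, the phase $\phi=X+y_1$ satisfies $|\dot\phi|\ge Ad$ and $|\ddot\phi|\le CA$. One integration by parts in $b\int e^{i\phi}e^{iy_0}dt$ bounds the contribution of these times by $C\mathcal V_j/L$. The other times contribute at most $CL$. Fixing $L$ gives $|\Xi|\le C\mathcal V_j$.

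Let $H(t)$ be the $2\times2$ propagator of $\ddot\xi+\delta\dot\xi+\xi=0$, which decays exponentially. Integrating by parts, period by period, in the convolution formula for $y_1$ gives $|\dot y_1|\le C\sum_{j'\le j}e^{-c(j-j')}\mathcal V_{j'}$ on $I_j$. Thus $\sup_{I_j}|\dot y|=O_P(1)$, uniformly in $j$ and $A$.

Near an integer $l$, put $t=l+A^{-1/2}u$ with $|u|\le L$. Then

$$x=(-1)^l(A-\pi^2u^2/2)+y(l)+o_P(1).$$

Let $A\to\infty$ and then $L\to\infty$. Since $\int e^{\mp i\pi^2u^2/2}du=\sqrt{2/\pi}\,e^{\mp i\pi/4}$, one obtains

$$\Xi(t)-K\sum_{l\in I_j,\ l<t}e^{iy(l)}\longrightarrow0 \tag{18}$$

in probability, uniformly in $j$, for each noninteger value of $t-2j$.

Compare this motion with a kicked system $(\tilde y,\tilde\xi)$ that has the same noise and the same state at the start of $I_j$. It evolves with $b=0$, except that at integer times $\dot{\tilde y}$ jumps by $-K\sin\tilde y$ and $\dot{\tilde\xi}$ jumps by $-K\tilde\xi\cos\tilde y$. Let $\tilde\Xi(t)=K\sum_{l\in I_j,\,l<t}e^{i\tilde y(l)}$. Then

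$$y(t)-\tilde y(t)=-\int_{2j-1/2}^t\dot H_{12}(t-u)\,\mathrm{Im}(\Xi-\tilde\Xi)(u)\,du .$$

Applying this identity and Eq. (18) to the two kicks in turn shows that $\Xi-\tilde\Xi\to0$ in the same sense.

With $\Xi_1=\mathrm{Re}\,\Xi$ and $\zeta=\dot\xi+\Xi_1\xi$, the error equation reads

$$\dot\xi=\zeta-\Xi_1\xi,\qquad \dot\zeta=(\Xi_1-\delta)(\zeta-\Xi_1\xi)-\xi .$$

The kicked equation has the same form with $\tilde\Xi$. By Gronwall's inequality, the gains $\Delta\ell$ and $\Delta\tilde\ell$ over $I_j$ are bounded by $C\mathcal V_j^2$, and their difference tends to zero in probability. It therefore tends to zero in mean, uniformly in $j$.

To estimate $\Delta\tilde\ell$, let $C_0$ denote constants depending only on $\delta$ and $\sigma$. For a Gaussian variable $Y$ whose variance is bounded below by such a constant,

$$\mathbb E\ln|u_1+u_2\cos Y|\ge\ln\max(|u_1|,|u_2|)-C_0 . \tag{19}$$

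Indeed, normalize the maximum to one. The logarithm is then at most $\ln2$, and its uniform average over $Y$ is at least $-\ln2$ by Jensen's formula. The density of $Y$ modulo $2\pi$ is bounded, and Eq. (19) follows.

Normalize the error to unit length at the start of $I_j$. Given the state at that time, the vector $(\tilde\xi,\dot{\tilde\xi})$ just before the first kick is known and has length at least $1/C_0$, while $\tilde y(2j)$ is Gaussian. In terms of this vector,

$$\tilde\xi(2j+1)=H_{11}(1)\tilde\xi+H_{12}(1)\dot{\tilde\xi}-KH_{12}(1)\,\tilde\xi\cos\tilde y(2j).$$

Since $H_{12}(1)>0$ for every $\delta>0$, Eq. (19) gives $\mathbb E\ln|\tilde\xi(2j+1)|\ge-C_0$.

Given the history up to the first kick, the error just before the second kick is known, and $\tilde y(2j+1)$ is again Gaussian. Applying Eq. (19) to $\dot{\tilde\xi}$ just after that kick gives $\mathbb E\,\Delta\tilde\ell\ge\ln K-C_0$. Choose $K$ large and then $A$ large. Every period then has mean gain at least one, so $\lambda(\pi)\ge1/2$. Since $b\to\infty$ with $A$, the negative signs hold as well.

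For this system, step (v) shows that a sweep from low to high frequency has $t_i$ and $\tau$ between fixed positive multiples of $\alpha^{-1/n}$, with probability tending to one.

I have not proved that the zeros of $\lambda$ are simple in this example. However, one may define the episode by stretching faster than a rate $\kappa$, which merely replaces $q$ by $q-\kappa$ and $\lambda$ by $\lambda-\kappa$. Because $\lambda$ is Lipschitz, the images of its critical points and of its nondifferentiability points have measure zero. For almost every $\kappa\in(0,\lambda(\pi))$, the zeros of $\lambda-\kappa$ are therefore simple and finite in number. A sweep across one of the resulting windows then satisfies all the hypotheses of Eqs. (13)–(16).

*Conclusions.*—For noisy multistable oscillators, the inverse-power laws for the onset and lifetime of chirp-induced chaos have been proved with exact prefactors, at arbitrary damping and driving and from every initial condition. They are the leading terms of two-term laws. The second terms carry a new exponent, $2/(3n)$, and a universal non-Gaussian distribution. All coefficients are determined by the mean and variance of the stretching at fixed frequency, so the laws can be tested without fitting the sweep data. The results concern infinitesimal errors and a fixed nonzero noise strength. The joint limit $\sigma,\alpha\to0$ and the corresponding laws for finite separations remain open.
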